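\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{assmA}{Assumption (A)}

\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\mM}{\mathfrak M}
\newcommand{\Ord}{\mathrm{Order}}
\newcommand{\epr}{\hfill$\blacksquare$\par\medskip}

\title{Structural adaptive reconstruction of read-once branching programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the reconstruction of a polynomial $f$ in $n$ variables that is computed by a read-once oblivious algebraic branching program whose variable order is unknown. Efficient algorithms were available for a known order and for generic programs. We give one for the worst case. If the optimal width is $W$, our procedure finds an order of width at most $W^{5W}$ in $n^{O(W^2)}$ operations, from evaluations of $f$ and without knowing $W$. Programs of bounded width are therefore reconstructible in randomized polynomial time, by programs of bounded width. The procedure involves meets of cuts of any rank; in rank one, the meet of partitions is also used in density estimation to adapt to an unknown independence structure. We also prove that the restriction on the width cannot be removed: for every $C$ it is NP-hard to distinguish width $w$ from width larger than $w^C$, even for $w\geq n$. In particular, unless $\mathrm P=\mathrm{NP}$, ordered binary decision diagrams of unknown order cannot be properly learned in polynomial time from membership and equivalence queries.
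\end{abstract}

\section{Introduction}

Let $\bF$ be a field and let $f\in\bF[x_1,\ldots,x_n]$, $n\geq2$, be a nonzero polynomial. A \emph{read-once oblivious algebraic branching program} (ROABP) for $f$ in the order $\sigma$ is a factorization
\begin{equation}\label{eq:model}
f=A_1(x_{\sigma(1)})\,A_2(x_{\sigma(2)})\cdots A_n(x_{\sigma(n)}),
\end{equation}
where the $A_i$ are matrices of univariate polynomials, $A_1$ is a row and $A_n$ is a column. Its \emph{width} is the largest dimension of these matrices. The same object is called a tensor train in numerical analysis and a matrix product state in physics. Its Boolean counterpart is the ordered binary decision diagram (OBDD).

We measure the quality of an order by the least width $W(f,\sigma)$ of a factorization (\ref{eq:model}), and we compare it with
$$
W(f):=\min_\sigma W(f,\sigma).
$$
The choice matters. For instance, $\prod_{i\leq m}(x_i+x_{m+i})$ has width $2$ in the best order and $2^m$ in the natural one.

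When a good order is given, reconstruction is well understood. By Beimel et al.\ \cite{beimel} and Klivans and Shpilka \cite{KS}, a program of width $W(f,\sigma)$ can be computed from evaluations of $f$ in randomized time polynomial in $n$, the degree and $W(f,\sigma)$. Gavald\`a and Guijarro \cite{GG} proved the corresponding result for OBDDs, with membership and equivalence queries. The remaining question is whether the order itself can be learned.

\paragraph{Order finding}
Bhargava, Dutta, Ghosh and Tengse \cite{BDGT} studied this question for ROABPs. They proved that computing $W(f)$ is NP-hard, and they gave an algorithm that finds the order of a \emph{generic} program, in polynomial time when the width is bounded. That algorithm has no efficiency guarantee on a subvariety of degenerate programs. Ramya and Shastri \cite{RS} then showed that approximating $W(f)$ within a constant factor is NP-hard. For OBDDs, exact minimization is NP-hard by Bollig and Wegener \cite{BW}, and so is approximation within a constant factor by Sieling \cite{sieling}. Gavald\`a and Guijarro \cite{GG} related learning with an unknown order to such approximation problems, and left it undecided.

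These hardness results do not exclude reconstruction, because a polynomial-time learner may return a program polynomially larger than the best one. To our knowledge, the following two questions were open.
\begin{itemize}
\item[(Q1)] Can every ROABP of bounded width and unknown order be reconstructed in polynomial time?
\item[(Q2)] Without a bound on the width, can one efficiently find an order of width polynomial in $n$ and $W(f)$? Are OBDDs of unknown order properly learnable?
\end{itemize}
We answer (Q1) in the affirmative (Theorem \ref{th:upper}) and both parts of (Q2) in the negative, under the usual complexity assumptions (Theorems \ref{th:gap} and \ref{th:learning}).

\paragraph{Adaptation to an unknown structure}
The positive result has a parallel in an idea of Lepski \cite{lepski}, in the form given to it by Rebelles \cite{rebelles} for deconvolution. There a density factorizes over an unknown partition of its coordinates. Two candidate partitions are compared through their meet $\cP\diamond\cP'$. This works because a density that factorizes over both also factorizes over the meet, and because the comparison involves only marginals. The true partition is never identified, so no separation condition is needed.

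A factorization over two groups of variables is a cut of rank one, whereas the prefixes of a good order are cuts of rank at most $W(f)$. These are not stable under the meet: ranks may multiply. We show that stability is restored once $O(W(f))$ variables, which we call a \emph{frame}, are assigned to the two sides. Every cut of low rank is compatible with some frame, and the meet of all the cuts compatible with a frame can be read from marginals in $O(W(f))$ variables. Thus polynomially many partitions describe the possibly exponentially many cuts of low rank, and we select an order among them.

Related algorithms exist for layout problems with a submodular cost; see Tamaki \cite{tamaki}, Nagamochi \cite{nagamochi} and Oum and Seymour \cite{OS}. From them we borrow the naming of a cut by a few terminals and the greedy absorption of minimum cuts. They do not apply here, since the logarithm of the rank is not submodular \cite{CHLW}. Proposition \ref{prop:meet} is our substitute. Quantum versions of the structure-finding problem, with a different access model and under gap conditions, are treated in \cite{BGW,cohen}.

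\paragraph{Organization of the paper}
Section \ref{sec:assumptions} fixes the notation and the access model. Section \ref{sec:procedure} introduces frames and the selection rule. The main results are stated and discussed in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. The Appendix contains the proofs of the auxiliary statements.

\section{Assumptions on the polynomial $f$}\label{sec:assumptions}

\subsection{Structure of the target polynomial}

Put $[i]:=\{1,\ldots,i\}$, $\overline S:=[n]\setminus S$ and $S+i:=S\cup\{i\}$. A set $S$ \emph{splits} a set $D$ if both $D\cap S$ and $D\setminus S$ are nonempty. We identify $S$ with the cut $\{S,\overline S\}$. The meet of two partitions is
$$
\cP\diamond\cP':=\{I\cap I'\neq\emptyset:\ I\in\cP,\ I'\in\cP'\}.
$$

\begin{definition}
Let $A,B\subseteq[n]$ be disjoint. Regard $f$ as a polynomial in $x_A,x_B$ over the field of rational functions in the other variables. The \emph{marginal rank} $\kappa(A,B)$ is the rank of its matrix of coefficients, with rows indexed by the monomials in $x_A$ and columns by the monomials in $x_B$. The \emph{rank of a cut} is $r(S):=\kappa(S,\overline S)$.
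\end{definition}

Write $f=\sum_{l\leq\kappa(A,B)}p_l(x_A)q_l(x_B)$ over that field, with linearly independent $p_l$'s and linearly independent $q_l$'s. Linearly independent polynomials, evaluated at independent indeterminates, give a matrix of full rank. Hence, for tuples of independent indeterminates $u_i$, $v_j$ and $z$, indexed by $A$, $B$ and the remaining variables,
\begin{equation}\label{eq:generic}
\operatorname{rank}\big[f(u_i,v_j,z)\big]_{i,j\leq s}=\min\{s,\kappa(A,B)\}.
\end{equation}
Giving all the $u_i$ a common value in one coordinate cannot increase this rank. Therefore
\begin{equation}\label{eq:monotone}
1\leq\kappa(A,B)=\kappa(B,A)\leq\kappa(A',B')\qquad\text{if }A\subseteq A',\ B\subseteq B',\ A'\cap B'=\emptyset.
\end{equation}
Ranks do not change when $\bF$ is extended. Over an infinite field, $r(S)$ is the dimension of the space spanned by the functions $f(u,\cdot)$, $u\in\bF^S$. We use Nisan's characterization \cite{nisan} of the width:
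\begin{equation}\label{eq:nisan}
W(f,\sigma)=\max_{i\leq n}\ r\big(\{\sigma(1),\ldots,\sigma(i)\}\big).
\end{equation}

\subsection{Access assumption for the upper bound}

\begin{assmA}
A bound $\Delta\geq1$ on the total degree of $f$ is known. One can draw uniform elements from a subset of $\bF$, or of an extension of $\bF$, of any prescribed size, and evaluate $f$ at points with such coordinates. A draw, an evaluation and a field operation each count as one operation.
\end{assmA}

This is the usual black-box model. We make no genericity assumption on $f$.

\subsection{Boolean functions}

For $g:\{0,1\}^n\to\{0,1\}$, the \emph{OBDD width} in the order $\sigma$ is the largest number of distinct subfunctions obtained by fixing the variables of a prefix of $\sigma$. Let $f$ be the multilinear extension of $g$. Then $r(S)$ is the rank of the $0/1$ matrix $[g(u,v)]$, $u\in\{0,1\}^S$, $v\in\{0,1\}^{\overline S}$. Consequently,
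\begin{equation}\label{eq:boolean}
W(f,\sigma)\leq\text{OBDD width of $g$ in the order }\sigma\leq2^{W(f,\sigma)}.
\end{equation}
The OBDD width is at most the number of nodes of any OBDD for $g$ in that order. Conversely, a function of OBDD width $w$ has an OBDD with at most $(n+1)w$ nodes.

\section{Ordering procedure}\label{sec:procedure}

\subsection{Frames and their partitions}

For a pair $\gamma=(B,B')$ of disjoint subsets of $[n]$ define
$$
\cL(\gamma):=\big\{S:\ B\subseteq S\subseteq\overline{B'},\ r(S)=\kappa(B,B')\big\}.
$$
By (\ref{eq:monotone}), these are the cuts between $B$ and $B'$ that attain the lower bound $\kappa(B,B')$. In particular, $\cL(\emptyset,\emptyset)$ consists of the cuts across which $f$ is a product, that is, of its independence structure.

\begin{proposition}\label{prop:local}
(i) Let $\gamma=(B,B')$ and $B\subseteq S\subseteq\overline{B'}$. Then $S\in\cL(\gamma)$ if and only if
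$$
\kappa(B+i,B'+j)=\kappa(B,B')\qquad\forall i\in S,\ \forall j\in\overline S.
$$
(ii) Every $S\subseteq[n]$ belongs to $\cL(B,B')$ for some $B,B'$ with $|B|,|B'|\leq r(S)-1$. It remains so if $B'$ is enlarged within $\overline S$.
\end{proposition}

For the empty pair, (i) is essentially the pairwise test for variable-disjoint factors of Shpilka and Volkovich \cite{SV}. Assertion (ii) is a relative of rank concentration after a generic shift \cite{FGS}. Both are proved in the Appendix.

Draw an arc $i\to j$ whenever $i\neq j$, $i\notin B'$, $j\notin B$ and $\kappa(B+i,B'+j)>\kappa(B,B')$. By (i), the members of $\cL(\gamma)$ are the sets that contain $B$, avoid $B'$ and are left by no arc. So $\cL(\gamma)$ is closed under union and intersection. It has the same description as the minimum cuts of a network \cite{PQ}. Namely, if it is not empty:
\begin{itemize}
\item its least member $S^-_\gamma$ is the set of vertices reachable from $B$;
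\item its greatest member $S^+_\gamma$ is the set of vertices from which $B'$ cannot be reached;
\item the strongly connected components contained in $S^+_\gamma\setminus S^-_\gamma$, which we call the \emph{blocks} of $\gamma$, are split by no member;
\item listing the blocks $E_1,\ldots,E_t$ in reverse topological order gives a chain of members
\begin{equation}\label{eq:chain}
S^-_\gamma=S_0\subset S_1\subset\cdots\subset S_t=S^+_\gamma,\qquad S_l\setminus S_{l-1}=E_l.
\end{equation}
\end{itemize}
Thus the nonempty sets among $S^-_\gamma,E_1,\ldots,E_t,\overline{S^+_\gamma}$ form the meet, for the operation $\diamond$, of all the cuts in $\cL(\gamma)$. Note also that $\cL(\gamma)$ is empty exactly when $B'$ is reachable from $B$.

Given an integer $w\geq1$, call $\gamma=(B_\gamma,B'_\gamma)$ a \emph{frame} if
$$
|B_\gamma|\leq w,\qquad|B'_\gamma|\leq2w,\qquad\kappa(B_\gamma,B'_\gamma)\leq w,\qquad\cL(\gamma)\neq\emptyset.
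$$
The frames, their blocks and their chains are all determined by the table
\begin{equation}\label{eq:table}
\min\{w+1,\kappa(A,A')\},\qquad A\cap A'=\emptyset,\quad|A|\leq w+1,\quad|A'|\leq2w+1.
\end{equation}

The next result compares a cut compatible with a frame with another cut, through the cells of their meet.

\begin{proposition}\label{prop:meet}
Let $S\in\cL(B,B')$ and $T\supseteq B$. Then $r(T\cup S)\leq r(T)$. If equality holds, then $T\cap S\in\cL(B,B')$.
\end{proposition}

The set $T$ is allowed to meet $B'$. We will use the second assertion in the following form:
\begin{equation}\label{eq:strict}
T\supseteq B_\gamma\ \text{ and }\ T\text{ splits a block of }\gamma\quad\Longrightarrow\quad r(T\cup S^+_\gamma)<r(T).
\end{equation}
Indeed, $T\cap S^+_\gamma$ splits the same block, so it is not in $\cL(\gamma)$.

\subsection{Selection rule}

Fix $w$. For $D\subseteq[n]$ and an integer $h\geq0$, the rule $\Ord(D,h)$ either returns an ordering of $D$ or fails. If $|D|\leq1$, it returns the only ordering. If $|D|\geq2$ and $h=0$, it fails. Otherwise it proceeds in three steps.

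\paragraph{Solved blocks}
For every frame $\gamma$ and every block $E$ of $\gamma$, call $\Ord(D\cap E,h-1)$. Say that $E$ is \emph{solved} if the call succeeds. Let $G_\gamma$ be the union of the solved blocks of $\gamma$.

\paragraph{Pairwise comparison}
Add to the frames a symbol $o$, with $B_o=S^+_o=\emptyset$. For a frame $\gamma'$, write $\gamma\Rightarrow\gamma'$ if
\begin{equation}\label{eq:arrow}
B_\gamma\subseteq S^+_{\gamma'}\qquad\text{and}\qquad\big|(D\cap S^+_{\gamma'})\setminus(S^+_\gamma\cup G_{\gamma'})\big|\leq1.
\end{equation}
By graph search, look for a sequence
\begin{equation}\label{eq:path}
o=\gamma_0\Rightarrow\gamma_1\Rightarrow\cdots\Rightarrow\gamma_p\qquad\text{with}\quad|D\setminus S^+_{\gamma_p}|\leq1.
\end{equation}
If there is none, the rule fails.

\paragraph{Output}
List the elements of $D$ as follows, always skipping those already listed. For $j=1,\ldots,p$, first list the set
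$$
X_j:=(D\cap S^+_{\gamma_j})\setminus(S^+_{\gamma_{j-1}}\cup G_{\gamma_j}),
$$
which has at most one element. Then go through the solved blocks $E$ of $\gamma_j$ in the order (\ref{eq:chain}), and list each $D\cap E$ in the order returned by the recursive call. After stage $p$, list the remaining element, if any.

\medskip

Our final procedure runs in rounds $w=1,2,\ldots$ In round $w$ it estimates the table (\ref{eq:table}) by substituting random values in (\ref{eq:generic}), with $s=w+1$. The values are drawn independently from a set $\Omega_w$ with
$$
|\Omega_w|\geq100\cdot2^w(w+1)\Delta(n+1)^{3w+2}.
$$
It then calls $\Ord([n],w)$. The selected order $\widetilde\sigma$ is the output of the first call that succeeds.

\section{Main results}\label{sec:results}

We first compare $\widetilde\sigma$ with the best order. We then show that no efficient procedure can do so within a polynomial when the width is unbounded.

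\subsection{Oracle inequality and reconstruction}

\begin{theorem}\label{th:upper}
Suppose that Assumption (A) holds, and put $W:=W(f)$. With probability at least $0.99$, the procedure stops after $n^{O(W)}$ evaluations of $f$ and $n^{O(W^2)}$ operations, and
$$
W(f,\widetilde\sigma)\leq W^{5W}.
$$
The implied constants are absolute.
\end{theorem}

Combined with the algorithms of \cite{beimel,KS} for a known order, this answers (Q1). For every fixed $W$, each ROABP of width $W$ can be reconstructed in randomized time polynomial in $n$ and $\Delta$, as an ROABP whose width depends on $W$ only. The operation count of Theorem \ref{th:upper} does not depend on the degree, which affects only the size of $\Omega_w$.

The theorem also applies to Boolean functions whose multilinear extension can be evaluated efficiently. This is the case for a function given by any read-once branching program, ordered or not. By (\ref{eq:boolean}), if such a function has OBDD width at most $W$ in some order, and $W$ is fixed, then an order of OBDD width at most $2^{W^{5W}}$ is found in randomized polynomial time.

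We do not claim that the bounds $W^{5W}$ and $n^{O(W^2)}$ are sharp. In particular, we do not know whether an exactly optimal order can be found in polynomial time for every fixed $W$.

\subsection{Impossibility of adaptation for unbounded width}

\begin{theorem}\label{th:gap}
Fix $C\geq1$. From a $3$-CNF formula $\Phi$ one can compute in polynomial time a decision tree for a function $g:\{0,1\}^n\to\{0,1\}$, the list of monomials of its multilinear extension $f$, and an integer $w\geq n$ written in unary, such that, over every field:

(i) if $\Phi$ is satisfiable, then $g$ has OBDD width at most $w$ in some order, and so $W(f)\leq w$;

(ii) if $\Phi$ is not satisfiable, then $W(f)>w^C$.
\end{theorem}

Thus the constant factors of \cite{RS,sieling} are replaced, for these inputs, by an arbitrary power of the optimum. A gap of this strength is what is needed to rule out learning.

\begin{theorem}\label{th:learning}
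(i) Let $\bF$ be a prime field or $\mathbb Q$, and let $c\geq1$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm finds, with probability at least $2/3$, an order of width at most $(nW(f))^c$. This holds even if $f$ is multilinear and is given by its list of monomials.

(ii) Unless $\mathrm P=\mathrm{NP}$, no deterministic algorithm exactly learns OBDDs from membership and equivalence queries, with OBDDs in arbitrary orders as hypotheses, in time polynomial in $n$ and in the size of the smallest OBDD for the target.
\end{theorem}

This answers (Q2). Both assertions concern learners that return an order or an ordered program. They say nothing about learners with more general hypotheses.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Technical lemmas}

The following two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:product}
For all $S,T\subseteq[n]$, both $r(S\cap T)$ and $r(S\cup T)$ are at most $r(S)r(T)$. Moreover, $r(\{i\})\leq W(f)^2$ for every $i$.
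\end{lemma}

\begin{lemma}\label{lem:gap}
Fix $K=2^t$, $t\geq1$. From a $3$-CNF formula $\Phi$ one can compute in polynomial time a graph $H$ and a nonempty family $\cC$ of nonempty sets of vertices of $H$ such that:

(i) if $\Phi$ is satisfiable, some independent set of $H$ meets every member of $\cC$;

(ii) if not, every set that meets all members of $\cC$ contains a clique of size $K$.
\end{lemma}

Lemma \ref{lem:gap} comes from a recursive composition of the kind used by Kasperski and Zieli\'nski \cite{KZ} for min-max network problems. It does not use the PCP theorem.

\subsection{Oracle inequality: proof of Theorem \ref{th:upper}}

\paragraph{1)} \textit{The table.}
The table (\ref{eq:table}) has at most $(n+1)^{3w+2}$ entries. Substitution cannot increase the rank in (\ref{eq:generic}). It decreases the rank only if a fixed nonzero minor, of degree at most $(w+1)\Delta$, vanishes. By the Schwartz--Zippel lemma this has probability at most $(w+1)\Delta/|\Omega_w|$. So round $w$ contains an error with probability at most $2^{-w}/100$.

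From now on we work on the event, of probability at least $0.99$, that the tables of all the rounds $w\leq W$ are correct.

\paragraph{2)} \textit{Unions along the selected sequence.}
Fix a round $w\leq W$ and a sequence (\ref{eq:path}). Put $U_0:=\emptyset$ and $U_j:=S^+_{\gamma_1}\cup\cdots\cup S^+_{\gamma_j}$. We claim that
\begin{equation}\label{eq:union}
r(U_j)\leq w,\qquad j=0,\ldots,p.
\end{equation}
For $j=0$ the rank is $1$. For $1\leq l\leq j$ put $V_l:=S^+_{\gamma_l}\cup\cdots\cup S^+_{\gamma_j}$. If $l\geq2$, then $V_l\supseteq B_{\gamma_{l-1}}$ by (\ref{eq:arrow}), so Proposition \ref{prop:meet} gives
$$
r(V_{l-1})=r(V_l\cup S^+_{\gamma_{l-1}})\leq r(V_l).
$$
Hence $r(U_j)=r(V_1)\leq r(V_j)=r(S^+_{\gamma_j})\leq w$.

\paragraph{3)} \textit{Quality of a successful call.}
We show by induction on $h$ that, in a round $w\leq W$,
\begin{equation}\label{eq:quality}
\text{every prefix of the output of }\Ord(D,h)\text{ equals }D\cap Q\text{ for some }Q\text{ with }r(Q)\leq W^{5h}.
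\end{equation}
For the prefixes $\emptyset$ and $D$ take $Q=\emptyset$ and $Q=[n]$. This settles the case $|D|\leq1$, and so the case $h=0$.

Let $|D|\geq2$. By the definition of $X_j$, every element of $D\cap S^+_{\gamma_j}$ outside the solved blocks of $\gamma_j$ lies in $U_{j-1}\cup X_j$. By induction on $j$, the elements listed by the end of stage $j$ are therefore exactly those of $D\cap U_j$. Just after $X_j$ is listed, the prefix is $D\cap(U_{j-1}\cup X_j)$.

Consider now a moment at which a solved block $E_l=S_l\setminus S_{l-1}$ of $\gamma_j$ is being listed. All of $D\cap S_{l-1}$ has been listed already. The current prefix of the recursive ordering is $D\cap E_l\cap Q'$, with $r(Q')\leq W^{5(h-1)}$. So the current prefix of the output is $D\cap Q$, where
$$
Q:=U_{j-1}\cup X_j\cup S_{l-1}\cup(S_l\cap Q').
$$
By Lemma \ref{lem:product} and (\ref{eq:union}),
$$
r(Q)\leq w\cdot W^2\cdot w\cdot w\cdot W^{5(h-1)}\leq W^{5h}.
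$$
The sets $U_j$ and $U_{j-1}\cup X_j$ satisfy the same bound. This proves (\ref{eq:quality}).

For $D=[n]$, (\ref{eq:quality}) and (\ref{eq:nisan}) show that any order returned in a round $w\leq W$ has width at most $W^{5W}$.

\paragraph{4)} \textit{An invariant.}
It remains to prove that round $w=W$ succeeds, if it is reached. For the analysis, rename the variables so that the natural order is optimal. Thus $r([i])\leq W$ for all $i$.

Say that a nonempty set $D$ has \emph{level} $m$ if there is a set $Y\subseteq\{\max D,\ldots,n\}$, with $|Y|\leq m$, such that
\begin{equation}\label{eq:level}
T\supseteq[\min D-1],\quad T\cap Y=\emptyset,\quad T\text{ splits }D\qquad\Longrightarrow\qquad r(T)>m.
\end{equation}
The set $[n]$ has level $0$, with $Y=\emptyset$. We prove by downward induction on $m=W,\ldots,0$ that
\begin{equation}\label{eq:success}
D\text{ has level }m\quad\Longrightarrow\quad\Ord(D,W-m)\text{ succeeds}.
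\end{equation}

This is clear if $|D|=1$. Let $D=\{i_1<\cdots<i_s\}$, $s\geq2$, have level $m$. The prefix $T=[i_1]$ satisfies the hypotheses of (\ref{eq:level}), so $m<W$. In particular, (\ref{eq:success}) holds for $m=W$.

Put $Y':=Y+i_s$. For $j<s$, the prefix $[i_j]$ is disjoint from $Y'$. By Proposition \ref{prop:local}(ii), there is a pair $\gamma_j$ such that
$$
[i_j]\in\cL(\gamma_j),\qquad Y'\subseteq B'_{\gamma_j},\qquad|B_{\gamma_j}|\leq W-1,\qquad|B'_{\gamma_j}|\leq(W-1)+(m+1)\leq2W.
$$
This pair is a frame. Since $[i_j]\in\cL(\gamma_j)$, the set $S^+_{\gamma_j}\setminus[i_j]$ is a union of blocks of $\gamma_j$.

\paragraph{5)} \textit{The level increases inside these blocks.}
Let $E\subseteq S^+_{\gamma_j}\setminus[i_j]$ be a block such that $D':=D\cap E$ is nonempty. We claim that $D'$ has level $m+1$, with the set $Y'$.

Clearly $|Y'|\leq m+1$ and $Y'\subseteq\{\max D',\ldots,n\}$. Let $T$ contain $[\min D'-1]$, avoid $Y'$ and split $D'$. Since $\min D'>i_j$, we have $T\supseteq[i_j]\supseteq B_{\gamma_j}$. Moreover $T$ splits $E$. Hence (\ref{eq:strict}) gives
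$$
r(T)>r(T^*),\qquad T^*:=T\cup S^+_{\gamma_j}.
$$
The set $T^*$ contains $[i_1]$. It avoids $Y'$, because $S^+_{\gamma_j}$ avoids $B'_{\gamma_j}$. In particular, it contains $i_1$ but not $i_s$, so it splits $D$. By (\ref{eq:level}), $r(T^*)>m$. As ranks are integers, $r(T)>m+1$, which proves the claim.

By the induction hypothesis, every block contained in $S^+_{\gamma_j}\setminus[i_j]$ is solved in the call $\Ord(D,W-m)$; the blocks disjoint from $D$ are solved trivially. That is,
\begin{equation}\label{eq:solved}
S^+_{\gamma_j}\setminus[i_j]\subseteq G_{\gamma_j},\qquad j=1,\ldots,s-1.
\end{equation}

\paragraph{6)} \textit{A sequence exists.}
Put $\gamma_0:=o$ and $i_0:=0$. For $1\leq j<s$ we have
$$
B_{\gamma_{j-1}}\subseteq[i_{j-1}]\subseteq[i_j]\subseteq S^+_{\gamma_j}.
$$
Since $[i_{j-1}]\subseteq S^+_{\gamma_{j-1}}$, it follows from (\ref{eq:solved}) that
$$
(D\cap S^+_{\gamma_j})\setminus(S^+_{\gamma_{j-1}}\cup G_{\gamma_j})\subseteq D\cap\big([i_j]\setminus[i_{j-1}]\big)=\{i_j\}.
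$$
Thus $\gamma_{j-1}\Rightarrow\gamma_j$. Finally, $D\setminus S^+_{\gamma_{s-1}}\subseteq\{i_s\}$. So a sequence (\ref{eq:path}) exists, and (\ref{eq:success}) is proved. Taking $D=[n]$ and $m=0$, we see that round $W$ succeeds.

\paragraph{7)} \textit{Cost.}
Round $w$ uses at most $(w+1)^2(n+1)^{3w+2}$ evaluations. There are $n^{O(w)}$ frames. A call of the rule therefore makes $n^{O(w)}$ recursive calls and $n^{O(w)}$ further operations. The recursion has depth at most $w$, so the round costs $n^{O(w^2)}$ operations. Summing over $w\leq W$ completes the proof.
\epr

\subsection{Lower bounds: proof of Theorems \ref{th:gap} and \ref{th:learning}}

Fix a power of two $K>16C$, and let $(H,\cC)$ be given by Lemma \ref{lem:gap}.

\paragraph{1)} \textit{A family of matchings.}
We build a graph whose vertices are called \emph{tokens}. For $i\in[K]$, the \emph{group} $\mathcal G_i$ consists of the tokens $(i,j,c)$, with $j\in[K]\setminus\{i\}$ and $c\in\cC$, joined into a path in an arbitrary order. For $i<j$ and $c\in\cC$, we join $(i,j,c)$ to $(j,i,c)$ by a path with $|c|$ edges and new interior tokens. We label its edges bijectively by the elements of $c$, and call this path a \emph{link} between $\mathcal G_i$ and $\mathcal G_j$. Distinct links have no token in common.

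Let $\mM$ be the family of all the sets of $K$ edges of one of the following two types:
\begin{itemize}
\item[(a)] one edge from the path of each group;
\item[(b)] edges on $K$ distinct links between the same two groups, whose labels form a clique of size $K$ in $H$.
\end{itemize}
Each member of $\mM$ is a matching. Since $K$ is fixed, the number $N$ of tokens and $|\mM|$ are polynomial in the size of $\Phi$.

\paragraph{2)} \textit{If $\Phi$ is satisfiable, the tokens can be ordered so that every prefix splits at most two edges of each member of $\mM$.}

Let $I$ be an independent set that meets every member of $\cC$. On each link, mark one edge with label in $I$. Deleting it leaves two portions, each of which starts at a token of a group. List the groups one after the other, each along its path. Immediately after each group token, insert the other tokens of its portion, in their order along the link.

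A prefix splits at most one group, and hence at most one edge of a matching of type (a). The endpoints of an unmarked link edge are consecutive in the list, so a prefix splits at most one such edge. A matching of type (b) contains at most one marked edge, because $I$ is independent. The assertion follows.

\paragraph{3)} \textit{If $\Phi$ is not satisfiable, every order of the tokens has a prefix that splits all the edges of some member of $\mM$.}

The lengths of the prefixes that split $\mathcal G_i$ form a nonempty interval of integers. If these $K$ intervals have a common point, the corresponding prefix splits an edge in the path of each group. These edges form a matching of type (a).

Otherwise two of the intervals are disjoint. Then some prefix contains one group and avoids another, so it splits an edge on every link between them. Choose one split edge on each of these links. The labels of the chosen edges meet every member of $\cC$, so they contain a clique of size $K$. One chosen edge for each label of this clique gives a matching of type (b).

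\paragraph{4)} \textit{The function.}
Let $b$ be the least positive even integer with $2^b\geq4b(|\mM|+N)$, and put $w:=2^{4b}$. Both $2^b$ and $w$ are polynomial in the size of $\Phi$.

Each token $u$ receives $b$ Boolean variables $x_{u,l}$, $l\in\bZ/b\bZ$. We add $\lceil\log_2(b|\mM|)\rceil$ \emph{selector} variables, together with a surjection from their values onto the pairs $(\mu,\theta)\in\mM\times\bZ/b\bZ$. There are at most $2b|\mM|\leq2^{b-1}$ selector values, and the total number $n$ of variables is at most $w$. Orient the edges arbitrarily. When the selector encodes $(\mu,\theta)$, let $g=1$ if and only if
\begin{equation}\label{eq:constraints}
x_{u,l}=x_{v,l+\theta}\qquad\forall(u,v)\in\mu,\ \forall l\in\bZ/b\bZ.
\end{equation}
These equalities involve disjoint pairs of variables, since $\mu$ is a matching.

Reading the selector and then the $2Kb$ relevant variables gives a decision tree of depth at most $(2K+1)b$, and hence of polynomial size. Expanding the indicator of each accepting leaf gives the monomials of $f$ in polynomial time.

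\paragraph{5)} \textit{Proof of Theorem \ref{th:gap}(i).}
Read the selector first, and then the tokens in the order of step 2, one token at a time. Suppose that a prefix ends within the token $u$. At most one edge of $\mu$ contains $u$. By step 2, at most two other edges of $\mu$ have been read in part but not entirely.

If an equality (\ref{eq:constraints}) has already been violated, the subfunction is zero. Otherwise it is determined by the selector and, for each of these at most three edges, by the bits read from its earlier endpoint. So there are at most $2^{b-1}2^{3b}+1\leq w$ subfunctions. Prefixes that end within the selector give fewer.

\paragraph{6)} \textit{Proof of Theorem \ref{th:gap}(ii).}
Take any order of the $n$ variables. Call the $(b/2)$-th variable of a token, in this order, its \emph{median}, and order the tokens by their medians. By step 3, some prefix $R$ of this token order splits all the edges of some $\mu\in\mM$.

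Let $S$ be the prefix of variables that ends at the median of the last token of $R$. Each token in $R$ has at least $b/2$ variables in $S$, and each other token has at least $b/2$ variables outside $S$. Therefore, for each $(u,v)\in\mu$, at least $b^2/4$ of the pairs $\{x_{u,l},x_{v,l'}\}$ are split by $S$. Each of these pairs occurs in (\ref{eq:constraints}) for exactly one $\theta$. So for some $\theta$ the set $S$ splits $q\geq Kb/4$ of the pairs in (\ref{eq:constraints}).

Fix the selector to encode $(\mu,\theta)$, and set to zero all the token variables outside these $q$ pairs. The resulting submatrix of the matrix of $g$ across $S$ is the identity of order $2^q$. Over every field,
$$
r(S)\geq2^{Kb/4}=w^{K/16}>w^C.
$$
In view of (\ref{eq:nisan}), Theorem \ref{th:gap} is proved.

\paragraph{7)} \textit{Proof of Theorem \ref{th:learning}.}
For (i), apply Theorem \ref{th:gap} with $C=2c$ and run the supposed algorithm on $f$. Compute the width of the returned order from the list of monomials, by (\ref{eq:nisan}) and Gaussian elimination. Accept if it is at most $w^C$. A satisfiable formula is accepted with probability at least $2/3$, because $(nW(f))^c\leq w^{2c}$. An unsatisfiable formula is never accepted. Hence $\mathrm{NP}=\mathrm{RP}$.

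For (ii), suppose that a learner needs at most $(ns)^c$ steps on targets with an OBDD of size $s$. Apply Theorem \ref{th:gap} with $C=4c$, and simulate the learner on $g$ for $w^C$ steps. Membership queries are answered by the decision tree. To answer an equivalence query, consider each leaf of the tree. Search the hypothesis for a path that is consistent with the partial assignment of the leaf and ends at the sink with the opposite value. Since the hypothesis is read-once, such a path gives a counterexample. If no leaf has such a path, the hypothesis equals $g$.

If $\Phi$ is satisfiable, then $s\leq(n+1)w$ and $(ns)^c\leq w^C$, so the simulation ends with a correct OBDD. If not, every OBDD for $g$ has more than $w^C$ nodes by (\ref{eq:boolean}), and none can be written in the allotted time. This decides satisfiability in polynomial time.
\epr

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:local}}

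\paragraph{1)} We first prove a one-sided statement. If $B\subseteq Z\subseteq\overline A$, then
\begin{equation}\label{eq:onesided}
\kappa(A,B+j)=\kappa(A,B)\quad\forall j\in Z\qquad\Longrightarrow\qquad\kappa(A,Z)=\kappa(A,B).
\end{equation}
We may assume that $Z\neq B$. Let $f_1,\ldots,f_q\in\bF[x_{\overline A}]$ be the coefficients of $f$ as a polynomial in $x_A$. For $J\subseteq\overline A$ put
$$
\bK_J:=\bF(x_i:\ i\notin A\cup J),\qquad\cN_J:=\Big\{c\in\bK_J^q:\ \sum_lc_lf_l=0\Big\}.
$$
By the definition of the marginal rank, $\dim_{\bK_J}\cN_J=q-\kappa(A,J)$.

Let $j\in Z\setminus B$. The basis of $\cN_{B+j}$ in reduced row echelon form lies in $\cN_B$, and it is linearly independent over $\bK_B$. By hypothesis it has $\dim\cN_B$ elements. It is therefore the unique basis of $\cN_B$ in reduced row echelon form.

It follows that the entries of the latter basis lie in $\bK_{B+j}$ for every $j\in Z\setminus B$. Written in lowest terms, they involve none of these variables $x_j$, so they lie in $\bK_Z$. Hence $\dim\cN_Z\geq\dim\cN_B$, that is, $\kappa(A,Z)\leq\kappa(A,B)$. Together with (\ref{eq:monotone}), this proves (\ref{eq:onesided}).

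\paragraph{2)} \textit{Proof of assertion (i).}
Put $k:=\kappa(B,B')$. The condition is necessary by (\ref{eq:monotone}). Conversely, suppose that it holds. If $S$ or $\overline S$ is empty, then $r(S)=1=k$.

Otherwise fix $i\in S$. For every $j\in\overline S$,
$$
k\leq\kappa(B+i,B')\leq\kappa(B+i,B'+j)=k.
$$
By (\ref{eq:onesided}), $\kappa(B+i,\overline S)=k$. This holds for every $i\in S$, and so $\kappa(B,\overline S)=k$ by (\ref{eq:monotone}). Applying (\ref{eq:onesided}) again, with $A=\overline S$ and $Z=S$, we get $r(S)=k$.

\paragraph{3)} \textit{Proof of assertion (ii).}
Start from $B=B'=\emptyset$, for which $\kappa(B,B')=1$. As long as $\kappa(B,B')<r(S)$, assertion (i) provides $i\in S$ and $j\in\overline S$ whose addition increases the marginal rank. This can happen at most $r(S)-1$ times. The last claim follows from (\ref{eq:monotone}).
\epr

\subsection{Proof of Proposition \ref{prop:meet}}

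We may assume that $\bF$ is infinite. Write $f=f(x,y,z,t)$, where $x,y,z,t$ are the variables of the four cells
$$
S\cap T,\qquad S\setminus T,\qquad T\setminus S,\qquad\overline{S\cup T}
$$
of the meet of the two cuts. Some of these cells may be empty.

Put $k:=r(S)$. Since $B\subseteq S\cap T$ and $B'\subseteq\overline S$, (\ref{eq:monotone}) gives $\kappa(S\cap T,\overline S)=k$. By (\ref{eq:generic}), there is a value $a$ of $y$ for which the functions $f(x,a,\cdot,\cdot)$ span a space of dimension $k$. All the functions $f(x,y,\cdot,\cdot)$ together span a space of the same dimension. Hence
\begin{equation}\label{eq:span}
\operatorname{span}_x f(x,a,\cdot,\cdot)=\operatorname{span}_{x,y}f(x,y,\cdot,\cdot).
\end{equation}

\paragraph{1)} Consider the spaces
$$
\cV:=\operatorname{span}_{x,z}f(x,\cdot,z,\cdot),\qquad\cV':=\operatorname{span}_{x,y,z}f(x,y,z,\cdot).
$$
Their dimensions are $r(T)$ and $r(T\cup S)$. The substitution $y=a$ is a linear map $\pi:\cV\to\cV'$. Fixing $z$ in (\ref{eq:span}) shows that $\pi$ is onto. Thus $r(T\cup S)\leq r(T)$.

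\paragraph{2)} Suppose that equality holds. Then $\pi$ is injective. Consider any linear relation
$$
\sum_lc_lf(x^{(l)},a,\cdot,\cdot)=0.
$$
For every $z$, the function $\sum_lc_lf(x^{(l)},\cdot,z,\cdot)$ belongs to the kernel of $\pi$, so it is zero. The same relation therefore holds between the functions $f(x^{(l)},\cdot,\cdot,\cdot)$. Consequently
$$
r(S\cap T)=\dim\operatorname{span}_xf(x,\cdot,\cdot,\cdot)\leq\dim\operatorname{span}_xf(x,a,\cdot,\cdot)=k.
$$
Since $B\subseteq S\cap T\subseteq\overline{B'}$, the reverse inequality follows from (\ref{eq:monotone}). Hence $S\cap T\in\cL(B,B')$.
\epr

\subsection{Proof of Lemma \ref{lem:product}}

We may again assume that $\bF$ is infinite. The functions of $x_S$ obtained by fixing $x_{\overline S}$ span a space that has a basis $g_1,\ldots,g_{r(S)}$ made of such functions. The matrix of values of $g_l$ across $S\cap T$ and $S\setminus T$ is a submatrix of the matrix of values of $f$ across $T$. So fixing $x_{S\setminus T}$ in $g_l$ gives functions of $x_{S\cap T}$ that span a space of dimension at most $r(T)$.

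The sum of these $r(S)$ spaces contains every restriction of $f$ to the variables $x_{S\cap T}$. Hence $r(S\cap T)\leq r(S)r(T)$. The bound for the union follows by taking complements. Finally, a singleton is the intersection of a prefix of an optimal order with the complement of another.
\epr

\subsection{Proof of Lemma \ref{lem:gap}}

We may assume that $\Phi$ has at least one clause and no empty clause. We construct $(H_t,\cC_t)$ by induction on $t$.

The vertices of $H_1$ are the literals, two of them being adjacent if they are complementary. The family $\cC_1$ is the set of clauses. The literals made true by a satisfying assignment form an independent set $I_1$ that meets every clause. Conversely, an independent set that meets every clause extends to a satisfying assignment. This proves the lemma for $t=1$.

The vertices of $H_{t+1}$ are the pairs $(u,v)$, where $u$ is a literal and $v$ is a vertex of $H_t$. Two pairs $(u,v)$ and $(u',v')$ are adjacent if $u$ and $u'$ are complementary, or if $u=u'$ and $v,v'$ are adjacent in $H_t$. The members of $\cC_{t+1}$ are the sets
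$$
\bigcup_{u\in c}\ \{u\}\times c_u,\qquad c\in\cC_1,\quad c_u\in\cC_t\ \text{ for }u\in c.
$$
Since $|\cC_{t+1}|\leq|\cC_1|\,|\cC_t|^3$, the construction takes polynomial time for fixed $t$.

\paragraph{1)} If $\Phi$ is satisfiable, then $I_{t+1}:=I_1\times I_t$ is independent and meets every member of $\cC_{t+1}$.

\paragraph{2)} Suppose that $\Phi$ is not satisfiable, and let $X$ meet every member of $\cC_{t+1}$. Put $X_u:=\{v:(u,v)\in X\}$. Call a literal $u$ \emph{full} if $X_u$ meets every member of $\cC_t$.

Every clause $c$ contains a full literal. Otherwise we could choose, for each $u\in c$, a set $c_u\in\cC_t$ disjoint from $X_u$, and the corresponding member of $\cC_{t+1}$ would miss $X$. By the case $t=1$, there are two complementary full literals $u$ and $u'$. By induction, $X_u$ and $X_{u'}$ contain cliques $Q$ and $Q'$ of size $2^t$. Then $(\{u\}\times Q)\cup(\{u'\}\times Q')$ is a clique of size $2^{t+1}$ contained in $X$.
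\epr

\end{document}
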